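\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\E}{\mathbb E}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}

\title{Two changes of variables tie the Lasso error\\ to the size of its active set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For Gaussian designs in the proportional regime, and for an arbitrary regression vector $b^*$, Bellec proved that the Lasso $\hat b$ satisfies
\[
(1-\|\hat b\|_0/n)^{-1}=O_P(1)
\Longleftrightarrow
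\|\hat b-b^*\|_2=O_P(1).
\]
This note gives a short, self-contained proof. Two changes of variables in a Gaussian integral yield a finite-sample relation between the active set size, the residual norm and the error. Both implications follow from this relation and the optimality conditions, with exponentially small failure probability. The proof needs no strongly convex approximation, no Stein formula, no earlier result on generalized cross-validation and no bound on sparse eigenvalues.
\end{abstract}

\section{Introduction}

Suppose that $y=Xb^*+\eps$, where $b^*\in\R^p$ is deterministic, the $n$ rows of $X$ are independent $N(0,\Sigma)$ vectors, and $\eps\sim N(0,\sigma^2I_n)$ is independent of $X$. The Lasso \cite{tibshirani1996} with tuning parameter $\lambda>0$ is
\begin{equation}\label{lasso}
\hat b=\argmin_{b\in\R^p}\ \tfrac12\|y-Xb\|_2^2+\lambda\sqrt n\|b\|_1 .
\end{equation}
When $1\le p/n\le\gamma$ and the spectrum of $\Sigma$ stays in a compact subset of $(0,\infty)$, Theorem~1 of Bellec \cite{bellec2025lasso} states that
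\begin{equation}\label{eq_main}
(1-\|\hat b\|_0/n)^{-1}=O_P(1)
\Longleftrightarrow
\|\hat b-b^*\|_2=O_P(1),
\end{equation}
whatever the sparsity or the norm of $b^*$.

The proof in \cite{bellec2025lasso}, the only one that we know of, treats the two directions by unrelated methods. From left to right, it uses a uniform lower bound on sparse eigenvalues, imported from work on the smallest eigenvalue of Wishart matrices. From right to left, it uses one side of the approximation
\begin{equation}\label{gcv}
1-\frac{\|\hat b\|_0}{n}\approx
\frac{\|y-X\hat b\|_2/\sqrt n}{(\sigma^2+\|\Sigma^{1/2}(\hat b-b^*)\|_2^2)^{1/2}},
\end{equation}
which underlies generalized cross-validation. Approximations of this form were established under sparsity conditions \cite{miolane2021,celentano2023,bellec2023out} and for strongly convex penalties \cite{bellec2023out}. To cover every $b^*$, the argument of \cite{bellec2025lasso} adds a vanishing quadratic penalty, and applies to the perturbed estimator the main theorem of \cite{bellec2023out} in the quantitative form of \cite{bellec2025corrected}. It then compares the degrees of freedom of the two estimators through a second order Stein inequality.

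\subsection*{Contributions}

We prove both sides of \eqref{gcv} directly for the Lasso, by evaluating the inner product between the noise and the residual in two ways. Rescaling the residual relates this inner product to the left-hand side of \eqref{gcv}. Moving the data in directions that change neither $\hat b$ nor the residual relates it to the right-hand side. The outcome is Lemma~\ref{lemma_gcv}.

After that, \eqref{eq_main} only requires the numerator in \eqref{gcv} to be of constant order. The optimality conditions bound it from above when many variables are inactive, and from below when many are active. The only results quoted without proof are the uniqueness and optimality conditions of the Lasso, and the usual bound on the operator norm of a Gaussian matrix.

Several ideas come from earlier work. The plan of passing through \eqref{gcv} and the lower bound on the residual are from \cite{bellec2025lasso}. The upper bound on the residual uses the independence behind the primal-dual witness method \cite{wainwright2009}. Lemma~\ref{lemma_scale} applies the nonlinear Cameron--Martin formula (see \cite{ramer1974}) in finite dimension. It is an exponential counterpart of Stein's identity for the Lasso \cite{zou2007}, whose fluctuations are studied in \cite{bellec2021second}. The conditional density \eqref{conditional} is of Kac--Rice type. Its determinant appears for fixed designs in \cite{zhou2014}. Closest to our use of it, \cite{bellec2025alo,bellec2026alo} derive such a conditional law of the design for strongly convex penalties, and combine it with a weighted Stein inequality to study approximate leave-one-out. What we add is that, in the directions needed here, the determinant is a sum of squares of affine functions. It therefore adds at most two degrees of freedom to a chi-square variable (Lemma~\ref{lemma_chi}), however ill-conditioned the active columns are. This is why strong convexity can be dispensed with.

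\section{Both implications follow from one relation between $\|\hat b\|_0$, the residual and the error}

We work under the hypotheses of \cite{bellec2025lasso}.

\begin{assumption}\label{assumption}
For fixed constants $\gamma\ge1$ and $\kappa,\sigma,\lambda>0$, we have $1\le p/n\le\gamma$ and $\kappa^{-1}I_p\preceq\Sigma\preceq\kappa I_p$. The rows of $X$ are iid $N(0,\Sigma)$ and independent of $\eps\sim N(0,\sigma^2I_n)$.
\end{assumption}

\begin{theorem}\label{theorem_main}
Suppose that Assumption~\ref{assumption} holds, and let $b^*\in\R^p$ be arbitrary. For each $s_0\in(0,1)$ there are $r_0',c>0$, depending only on $(s_0,\gamma,\kappa,\sigma,\lambda)$, such that for $n\ge2/s_0$, with probability at least $1-9e^{-cn}$,
\begin{equation}\label{implies_risk}
\|\hat b\|_0\le(1-s_0)n\ \Rightarrow\ \|\Sigma^{1/2}(\hat b-b^*)\|_2\le r_0'.
\end{equation}
For each $r_0>0$ there are $s_0',c'>0$, depending only on $(r_0,\gamma,\kappa,\sigma,\lambda)$, such that for $n\ge2$, with probability at least $1-9e^{-c'n}$,
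\begin{equation}\label{implies_sparsity}
\|\Sigma^{1/2}(\hat b-b^*)\|_2\le r_0\ \Rightarrow\ \|\hat b\|_0\le(1-s_0')n.
\end{equation}
Hence \eqref{eq_main} holds along every sequence of such problems with $n\to\infty$.
\end{theorem}

Here $W_n=O_P(1)$ means that $\lim_{C\to\infty}\limsup_n\PP(|W_n|>C)=0$. Theorem~\ref{theorem_main} is \cite[Theorem~1]{bellec2025lasso}, with exponential bounds in place of probabilities tending to one.

We first record the two quoted results. For almost every $X$, simultaneously for all $y$ and all $\lambda>0$, the minimizer \eqref{lasso} is unique and its active columns are linearly independent \cite[Section~2]{tibshirani2013}. A vector $b$ with sign pattern $\s\in\{-1,0,1\}^p$ and support $S$ is this minimizer if and only if $u=y-Xb$ satisfies the KKT conditions
\begin{equation}\label{kkt}
X_S^Tu=\lambda\sqrt n\,\s_S,
\qquad
\|X^Tu\|_\infty\le\lambda\sqrt n .
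\end{equation}
Next, define
\begin{equation}\label{G}
G=\bigl[\,X\Sigma^{-1/2}\ \big|\ \eps/\sigma\,\bigr],
\qquad
w(b)=\begin{pmatrix}\Sigma^{1/2}(b^*-b)\\ \sigma\end{pmatrix},
\qquad\text{so that}\quad y-Xb=Gw(b).
\end{equation}
The $n\times(p+1)$ matrix $G$ has iid $N(0,1)$ entries, so by \cite[Theorem~II.13]{davidson2001},
\begin{equation}\label{opnorm}
\PP(\|G\|_{op}\le L\sqrt n)\ge1-e^{-n/2},
\qquad L=2+\sqrt{2\gamma}.
\end{equation}
Throughout, we write
\[
\hat k=\|\hat b\|_0,\qquad
\hat u=y-X\hat b,\qquad
\rho=\frac{\|\hat u\|_2}{\sqrt n},\qquad
\tau=\|w(\hat b)\|_2=\bigl(\sigma^2+\|\Sigma^{1/2}(\hat b-b^*)\|_2^2\bigr)^{1/2}.
\]
Almost surely $\hat k\le n$. Also $\hat u\ne0$ almost surely, because $\hat u=0$ in \eqref{kkt} forces $\hat b=0$ and then $y=0$.

\begin{lemma}\label{lemma_gcv}
Let $n\ge2$ and $\eta\in(0,\frac12]$. With probability at least $1-8e^{-n\eta^2/8}$,
\[
\Bigl|\Bigl(1-\frac{\hat k}{n}\Bigr)-\frac\rho\tau\Bigr|
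\le3\sqrt\eta\,\Bigl(1+\frac{\rho^2}{\sigma^2}\Bigr).
\]
\end{lemma}

Lemma~\ref{lemma_gcv} is proved in Appendix~\ref{sec:proof}. Since $\rho\le L\tau$ in the event \eqref{opnorm}, it shows that
\[
\tau=O_P(1)\ \Rightarrow\ 1-\hat k/n=\rho/\tau+O_P(n^{-1/4}).
\]
Under the same condition, \cite{bellec2025lasso} obtains $1-\hat k/n\ge\rho/\tau-o_P(1)$, as well as its analogue for every convex penalty, and leaves the opposite inequality open. The display settles that question for the Lasso; we do not consider other penalties.

\begin{proof}[Proof of Theorem~\ref{theorem_main}, implication \eqref{implies_risk}]
We bound $\rho$ from above. Fix a sign pattern $\s$ whose support satisfies $|S|\le(1-s_0)n$. If $\sgn(\hat b)=\s$, then by \eqref{kkt} the residual equals
\begin{equation}\label{u_s}
u_\s=y-X_S(X_S^TX_S)^{-1}\bigl(X_S^Ty-\lambda\sqrt n\,\s_S\bigr).
\end{equation}
Whether or not $\sgn(\hat b)=\s$, this formula defines an almost surely nonzero function of $(X_S,Xb^*,\eps)$. Let $m=\lceil s_0n/2\rceil$. As $p-|S|-1\ge s_0n-1\ge s_0n/2$, there is a deterministic orthogonal projection $\Pi$ of rank $m$ that annihilates $\Sigma^{1/2}b^*$ and all $\Sigma^{1/2}e_j$, $j\in S$. The Gaussian matrix $X\Sigma^{-1/2}\Pi$ is independent of $u_\s$, so
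\[
W_\s=\|\Pi\Sigma^{-1/2}X^Tu_\s\|_2^2\big/\|u_\s\|_2^2\ \sim\ \chi^2_m .
\]
If $\sgn(\hat b)=\s$, the inequality in \eqref{kkt} gives $W_\s\le\kappa\lambda^2p/\rho^2$.

Set $\theta=e^{12\gamma/s_0}$ and $M=\lambda\sqrt{\kappa\theta}$. A union bound over at most $3^p$ sign patterns, followed by Markov's inequality for $e^{-\theta W_\s/2}$, gives
\[
\PP\bigl(\hat k\le(1-s_0)n,\ \rho>M\bigr)
\le3^p\,\PP(\theta\chi_m^2\le p)
\le3^pe^{p/2}(1+\theta)^{-m/2}
\le e^{2\gamma n-3\gamma n}\le e^{-n}.
\]
Now apply Lemma~\ref{lemma_gcv} with a constant $\eta$ so small that $3\sqrt\eta(1+M^2/\sigma^2)\le s_0/2$. Outside the two exceptional events, $\hat k\le(1-s_0)n$ implies
\[
s_0\le1-\hat k/n\le M/\tau+s_0/2 .
\]
Thus \eqref{implies_risk} holds with $r_0'=2M/s_0$ and $c=\eta^2/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_main}, implication \eqref{implies_sparsity}]
This time we bound $\rho$ from below, as in \cite{bellec2025lasso}. Let $\tau_0=(\sigma^2+r_0^2)^{1/2}$. In the event \eqref{opnorm}, suppose that $\tau\le\tau_0$ and $\hat k\ge n/2$. Then $\rho\le L\tau_0$ by \eqref{G}, and the equality in \eqref{kkt} gives
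\[
\lambda n/\sqrt2\le\lambda\sqrt{n\hat k}\le\|X^T\hat u\|_2\le\sqrt\kappa\,Ln\rho .
\]
Hence $\rho/\tau\ge\delta$, where $\delta=\lambda/(L\tau_0\sqrt{2\kappa})$. Choose a constant $\eta$ so small that $3\sqrt\eta(1+L^2\tau_0^2/\sigma^2)\le\delta/2$. In the event of Lemma~\ref{lemma_gcv} we obtain $1-\hat k/n\ge\delta/2$. Thus \eqref{implies_sparsity} holds with $s_0'=\min(1,\delta)/2$ and $c'=\eta^2/8$.
\end{proof}

It remains to deduce \eqref{eq_main}. The two implications give
\begin{align*}
\PP\bigl(\|\Sigma^{1/2}(\hat b-b^*)\|_2>r_0'\bigr)&\le\PP\bigl(\hat k>(1-s_0)n\bigr)+o(1),\\
\PP\bigl(\hat k>(1-s_0')n\bigr)&\le\PP\bigl(\|\Sigma^{1/2}(\hat b-b^*)\|_2>r_0\bigr)+o(1).
\end{align*}
Take the upper limit in $n$, then let $s_0\to0$ in the first line and $r_0\to\infty$ in the second. This yields \eqref{eq_main}, because the norms $\|\Sigma^{1/2}\cdot\|_2$ and $\|\cdot\|_2$ agree up to a factor $\sqrt\kappa$.

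\appendix
\section{Proof of Lemma~\ref{lemma_gcv}}\label{sec:proof}

The first change of variables keeps $X$ fixed and rescales the residual.

\begin{lemma}\label{lemma_scale}
For every $t<1$,
\[
\E\Bigl[(1-t)^{n-\hat k}\exp\Bigl(\frac{t\,\eps^T\hat u}{\sigma^2}-\frac{t^2\|\hat u\|_2^2}{2\sigma^2}\Bigr)\Bigr]\le1 .
\]
\end{lemma}

\begin{proof}
Condition on $X$ and let $T(y)=y-t\hat u=X\hat b+(1-t)\hat u$. By \eqref{kkt}, $\hat b$ is also the Lasso for the response $T(y)$ and the tuning parameter $(1-t)\lambda$. By uniqueness, $T(y)$ determines $\hat b$, hence $\hat u$, hence $y$. So $T$ is injective.

On each of the finitely many sets $\{y:\sgn(\hat b)=\s\}$, formula \eqref{u_s} shows that $\hat u$ is affine in $y$, and that its linear part is a projection of rank $n-\hat k$. On this set $T$ is therefore affine, with determinant $(1-t)^{n-\hat k}$. If $\varphi$ is the $N(Xb^*,\sigma^2I_n)$ density, the exponential in the statement is $\varphi(T(y))/\varphi(y)$. The conditional expectation is thus
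\[
\int(1-t)^{n-\hat k}\varphi(T(y))\,dy=\int_{T(\R^n)}\varphi\le1 .\qedhere
\]
\end{proof}

The second change of variables takes $\hat b$ and $\hat u$ as coordinates. For $u\ne0$, let $P_u$ be the orthogonal projection onto $u^\perp$.

\begin{lemma}\label{lemma_chi}
Let $n\ge2$, and let $v(b)$ be a unit vector orthogonal to $w(b)$, depending measurably on $b$. Put $Z=P_{\hat u}Gv(\hat b)$. Then the law of $\|Z\|_2^2$ is a mixture of $\chi^2_{n-1}$ and $\chi^2_{n+1}$.
\end{lemma}

\begin{proof}
We first find the law of $G$ given $(\hat b,\hat u)$. Fix a sign pattern $\s$ with support $S$ of size $k\le n$; empty determinants equal $1$. Let $x\in\R^k$ be the first row of $X_S$, and let $X'$ collect all other entries of $X$. For $b$ supported on $S$, consider the equations
\begin{equation}\label{system}
u+X_Sb_S=y,\qquad X_S^Tu=\lambda\sqrt n\,\s_S
\end{equation}
in the region where $X_S$ has rank $k$ and $u_1\ne0$. This restriction discards a null event: $\hat u$ is almost surely nonzero, and it inherits the rotational invariance of the law of $(X,y)$.

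For fixed $X'$, the equations \eqref{system} define a diffeomorphism between $(y,x)$ and $(u,b_S)$. Indeed, they form an invertible linear system in $(u,b_S)$; conversely, the second equation gives $x$ and the first then gives $y$. Differentiating them,
\[
\begin{pmatrix}I_n&X_S\\X_S^T&0\end{pmatrix}
\begin{pmatrix}du\\db_S\end{pmatrix}
=
\begin{pmatrix}I_n&-e_1b_S^T\\0&-u_1I_k\end{pmatrix}
\begin{pmatrix}dy\\dx\end{pmatrix},
\qquad\text{so}\qquad
\Bigl|\det\frac{\partial(y,x)}{\partial(u,b_S)}\Bigr|=\frac{\det(X_S^TX_S)}{|u_1|^k}.
\]
The density of $(X,y)$ is proportional to $e^{-\|G\|_F^2/2}$. By \eqref{kkt}, on the event $\{\sgn(\hat b)=\s\}$ the triple $(\hat b_S,\hat u,X')$ therefore has density proportional to $\mathbf 1\{\sgn(b)=\s\}\,|u_1|^{-k}$ times
\begin{equation}\label{conditional}
\det(X_S^TX_S)\ \mathbf 1\{\|X^Tu\|_\infty\le\lambda\sqrt n\}\ e^{-\|G\|_F^2/2}.
\end{equation}
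For fixed $(b,u)$, the map $X'\mapsto G$ is an affine bijection onto the affine space
\[
\mathcal A=\{G:\ Gw(b)=u,\ X_S^Tu=\lambda\sqrt n\,\s_S\}.
\]
So, given $(\hat b,\hat u)=(b,u)$, the matrix $G$ has density proportional to \eqref{conditional} on $\mathcal A$.

Now fix $(b,u)$, let $v=v(b)$, and write $G=G_0+zv^T$ with $z=P_uGv$. This decomposition is orthogonal, so $\|G\|_F^2=\|G_0\|_F^2+\|z\|_2^2$. Because $v\perp w(b)$ and $z\perp u$, neither $Gw(b)$ nor $G^Tu$ depends on $z$. Hence neither membership in $\mathcal A$ nor the indicator in \eqref{conditional} depends on $z$. Conditionally also on $G_0$, the density of $z$ on the $(n-1)$-dimensional space $u^\perp$ is therefore proportional to
\[
\det(X_S^TX_S)\,e^{-\|z\|_2^2/2}.
\]
Here $X_S=B+za^T$, where $B$ and $a$ do not depend on $z$. This perturbation has rank at most one, so every $k\times k$ minor of $X_S$ is affine in $z$. By the Cauchy--Binet formula, $\det(X_S^TX_S)$ is the sum of the squares of these minors. Its average over the sphere $\{z\in u^\perp:\|z\|_2=t\}$ is thus $\alpha+\beta t^2$ for some $\alpha,\beta\ge0$, since the linear terms average to zero. In polar coordinates, $\|z\|_2$ has density proportional to
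\[
(\alpha t^{n-2}+\beta t^{n})\,e^{-t^2/2},\qquad t>0,
\]
a mixture of the $\chi_{n-1}$ and $\chi_{n+1}$ densities. Removing the conditioning only averages the weights of this mixture.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma_gcv}]
Let $D=1-\hat k/n\in[0,1]$ and $A=\eps^T\hat u/(n\sigma^2)$. We will use twice that $\log(1-t)\ge-t-t^2$ for $|t|\le\frac12$. For such $t$, Lemma~\ref{lemma_scale} gives
\[
\E\exp\Bigl(n\Bigl[t(A-D)-t^2-\frac{t^2\rho^2}{2\sigma^2}\Bigr]\Bigr)\le1 .
\]
By Markov's inequality, with probability at least $1-2e^{-n\eta^2}$ the bracket is at most $\eta^2$ for both $t=\eta$ and $t=-\eta$. In this event,
\begin{equation}\label{first}
|A-D|\le\eta\Bigl(2+\frac{\rho^2}{2\sigma^2}\Bigr).
\end{equation}

Next, let $v(b)$ be the normalized projection of $e_{p+1}$ onto $w(b)^\perp$. This projection vanishes only at $b=b^*$, where we set $v(b^*)=e_1$. Then
\[
e_{p+1}=(\sigma/\tau^2)\,w(\hat b)+(1-\sigma^2/\tau^2)^{1/2}\,v(\hat b).
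\]
Multiplying by $P_{\hat u}G$ and using $Gw(\hat b)=\hat u$, we find $P_{\hat u}\eps/\sigma=(1-\sigma^2/\tau^2)^{1/2}Z$. By the Pythagorean theorem,
\begin{equation}\label{pythagoras}
\frac{\sigma^2A^2}{\rho^2}
=\frac{(\eps^T\hat u)^2}{n\sigma^2\|\hat u\|_2^2}
=\frac{\|\eps\|_2^2}{n\sigma^2}-\Bigl(1-\frac{\sigma^2}{\tau^2}\Bigr)\frac{\|Z\|_2^2}{n}.
\end{equation}
If $W\sim\chi^2_m$ with $|m-n|\le1$, then $\E e^{tW/2}=(1-t)^{-m/2}\le\sqrt2\,e^{n(t+t^2)/2}$ for $|t|\le\frac12$. Markov's inequality with $t=\pm\eta/2$ gives $\PP(|W/n-1|>\eta)\le3e^{-n\eta^2/8}$. This bound applies to $\|\eps\|_2^2/\sigma^2$ and, by Lemma~\ref{lemma_chi}, to $\|Z\|_2^2$. So with probability at least $1-6e^{-n\eta^2/8}$, the quantity \eqref{pythagoras} is within $2\eta$ of $\sigma^2/\tau^2$, and then
\begin{equation}\label{second}
\Bigl||A|-\frac\rho\tau\Bigr|
\le\Bigl|A^2-\frac{\rho^2}{\tau^2}\Bigr|^{1/2}
\le\sqrt{2\eta}\,\frac\rho\sigma .
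\end{equation}
Since $D\ge0$, we have $\bigl|D-|A|\bigr|\le|D-A|$. Adding \eqref{first} and \eqref{second} gives, with probability at least $1-8e^{-n\eta^2/8}$,
\[
\Bigl|D-\frac\rho\tau\Bigr|
\le\eta\Bigl(2+\frac{\rho^2}{2\sigma^2}\Bigr)+\sqrt{2\eta}\,\frac\rho\sigma
\le3\sqrt\eta\,\Bigl(1+\frac{\rho^2}{\sigma^2}\Bigr).\qedhere
\]
\end{proof}

\end{document}
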